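# The LASSO Is Within a Factor of Two of Every Symmetric Convex Regularizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact high-dimensional asymptotics make it possible to design an optimal convex penalty when the distribution of the signal is known. We determine how much such a design can gain over the tuned LASSO. In Gaussian denoising, for every signal distribution, no convex penalty invariant under permutations and sign changes can reduce the risk of optimal soft thresholding by more than a factor of two. In linear regression with Gaussian design, the LASSO with twice as many observations has at most twice the mean square error of every such penalty, even one chosen after seeing the data and the true signal. Neither factor of two can be improved. Both tend to one, uniformly over signals, as the sampling ratio tends to zero. The results cover all SLOPE sequences and answer a question of Hu and Lu.

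## I. Introduction

### A. Motivation and Problem Setup

Consider the linear model $\boldsymbol y=\boldsymbol A\boldsymbol\beta+\boldsymbol w$, with $\boldsymbol A\in\mathbb R^{n\times p}$, and the estimator

$$\hat{\boldsymbol\beta}_J\in\arg\min_{\boldsymbol b}\ \tfrac12\|\boldsymbol y-\boldsymbol A\boldsymbol b\|^2+J(\boldsymbol b).\tag{1}$$

Let $\mathcal C_p$ be the class of proper, lower semicontinuous, convex functions $J$ that are *symmetric*, meaning invariant under permutations and sign changes of the coordinates. It contains the LASSO, SLOPE [2], ridge, bridge and elastic net penalties, and the indicators of symmetric convex sets. Such a $J$ is constant or coercive, so minimizers exist. If there are several, we take the one of least Euclidean norm.

Hu and Lu [1] characterized the best performance of SLOPE through an infinite-dimensional program that depends on the law of the signal. In several of their experiments the LASSO came close to this optimum. They asked whether a small family of penalties is nearly optimal, and how the gap could be bounded. We address two questions, for the whole of $\mathcal C_p$:

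1. Over all signals, noise levels and sampling ratios, how much can a designed penalty gain over the LASSO?
2. When does the gain disappear?

### B. Main Contributions

*1) A sharp inequality for denoising.* For every signal distribution, the best soft threshold has at most twice the risk of the best symmetric proximal rule (Theorem 1). The comparison is made signal by signal, not between worst cases. Theorem 2 gives a version for finite $p$.

*2) Fundamental limits in regression.* We prove a lower bound that holds simultaneously for all $J\in\mathcal C_p$, with no regularity condition on $J$. The LASSO with $2n$ observations comes within a factor of two of this bound (Theorem 3), and both constants are optimal (Proposition 2). A corresponding comparison holds for variable selection, with no loss of power.

*3) Exact optimality for sparse problems.* As $\delta=\lim n/p\to0$, both factors become $1+O(\log\log(1/\delta)/\log(1/\delta))$, uniformly over signals and noise levels.

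### C. Related Work

*1) Limits of convex regularization.* Celentano and Montanari [3] bounded the error of convex penalties from below, under a width condition, and compared it with Bayesian benchmarks. Celentano [4] reduced symmetric penalties to separable ones. Tan, Yang and Rush [5] treat rotationally invariant designs. These works measure what convexity loses. They do not bound what the best convex penalty gains over a fixed one.

*2) Optimality of the LASSO.* The closest result is by Wang, Weng and Maleki [6]. They show that the LASSO is the best SLOPE estimator in the low-noise limit when the nonzero coefficients have no ties, and that ridge is better in the high-noise limit. Other optimality results concern worst cases over sparse classes [7]–[9] or uniform recovery criteria [10]. We know of no earlier bound on the gap that covers every signal and noise level. The form of ours recalls the efficiency bound of Hodges and Lehmann [11].

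*3) Techniques.* We decompose the squared loss into elementary losses, as is done for scoring functions in [12]. The resulting lower bound is a dual form of the antitonic score projection of [13]. The regression arguments use the convex Gaussian min-max theorem (CGMT) [14] and the LASSO asymptotics of [15].

### D. Notations

Throughout, $H\sim\mathcal N(0,1)$ has density $\phi$ and upper tail $Q$. The variable $B$ is independent of $H$, with $0<\mathbb EB^2<\infty$. The set $\mathcal I$ consists of the odd, non-decreasing, 1-Lipschitz functions on $\mathbb R$, and $\eta_t(y)=\operatorname{sign}(y)(|y|-t)_+$. Scalar functions act on vectors coordinatewise. We write $\operatorname{prox}_J$ for the solution map of (1) with $\boldsymbol A=\boldsymbol I$.

### E. Asymptotic Setting

The regression results use the setting of [1]. We let $n/p\to\delta\in(0,\infty)$ and take $A_{ij}$ i.i.d. $\mathcal N(0,1/n)$. The vectors $\boldsymbol\beta$ and $\boldsymbol w$ are deterministic. Their empirical laws converge in Wasserstein-2 distance, the first to the law of $B$ and the second to a law with second moment $\sigma_w^2>0$. In this normalization, increasing $\delta$ does not increase the total signal energy.

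### F. Paper Outline

Section II treats denoising and Section III treats regression. Section IV proves the theorems, and Section V concludes. Auxiliary results are proved in the Appendix.

## II. Proximal Problem and the Factor of Two

The following fact, known from [1] and [4], explains the role of $\mathcal I$.

**Lemma 1.** *For each $J\in\mathcal C_p$ and $\boldsymbol y\in\mathbb R^p$ there is $f\in\mathcal I$ with $\operatorname{prox}_J(\boldsymbol y)=f(\boldsymbol y)$.*

Conversely, every $f\in\mathcal I$ is a limiting proximal map of SLOPE [1, Prop. 3]. Put $Y=B+H$ and

$$R(f;B)=\mathbb E(f(Y)-B)^2,\qquad R_L(B)=\inf_{t\ge0}R(\eta_t;B),\qquad R_C(B)=\inf_{f\in\mathcal I}R(f;B).$$

**Theorem 1.** *(a) For every $B$,*

$$R_L(B)\le 2R_C(B).$$

*(b) There is a non-decreasing function $K:(0,\infty)\to[1,2]$ such that $R_L(B)\le K(R_L(B))\,R_C(B)$ for every $B$, and*

$$K(r)=1+O\!\left(\frac{\log\log(1/r)}{\log(1/r)}\right)\qquad(r\to0).$$

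**Example 1 (The constant is optimal).** Let $B=\pm a$. Clipping $Y$ to $[-a,a]$ removes the error whenever the noise points outward, so $R_C\le1/2$. By Lemmas 2 and 3 below, $R_L\ge1-e^{-a^2/2}$. Hence $R_L/R_C\to2$ as $a\to\infty$.

The next result holds in every dimension and lets the penalty depend on the data and on the signal.

**Theorem 2.** *Let $\boldsymbol y\sim\mathcal N(\boldsymbol\beta,\boldsymbol I_p)$ with $\boldsymbol\beta\ne\boldsymbol 0$, and let $\Delta=\min_t\mathbb E\|\eta_t(\boldsymbol y)-\boldsymbol\beta\|^2$. There is an absolute constant $C$ such that, for all $\varepsilon\in(0,1)$,*

$$\mathbb E\inf_{J\in\mathcal C_p}\|\operatorname{prox}_J(\boldsymbol y)-\boldsymbol\beta\|^2\ \ge\ \frac{(1-\varepsilon)\Delta}{K(\Delta/p)}-\frac{C\log^2(ep)}{\varepsilon}.$$

Thus, whenever $\log^2p\ll\Delta\ll p$, soft thresholding is optimal in $\mathcal C_p$ up to a factor $1+o(1)$ at the given signal.

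**Remark 1.** The same bound holds for any fixed convex $J$, symmetric or not, if the risk is averaged over the signed permutations $\Pi$ of $\boldsymbol\beta$. Indeed, the average of the maps $\Pi^\top\operatorname{prox}_J(\Pi\,\cdot)$ is the 1-Lipschitz gradient of a symmetric convex function. It is therefore a symmetric proximal map [16], and Jensen's inequality applies.

Without sign symmetry the LASSO must be recentered. A universal constant still exists, although ours is not sharp.

**Proposition 1.** *For every $B$ and every non-decreasing 1-Lipschitz $f$, not necessarily odd, there is $c\in\mathbb R$ with $R_L(B-c)\le30\,R(f;B)$.*

## III. Fundamental Limits in Linear Regression

### A. Estimation

The function $\sigma R_C(B/\sigma)^{1/2}=\inf_{f\in\mathcal I}\|f(B+\sigma H)-B\|_{L^2}$ is bounded and 1-Lipschitz in $\sigma$. The same holds for $R_L$. We may therefore define

$$\sigma_C=\min\Big\{\sigma\ge\sigma_w:\ \sigma^2\ge\sigma_w^2+\frac{\sigma^2}{\delta}R_C(B/\sigma)\Big\},\qquad M_C=\delta(\sigma_C^2-\sigma_w^2).$$

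**Theorem 3.** *(a) At sampling ratio $\delta$, for every $\varepsilon>0$, with probability tending to one,*

$$\inf_{J\in\mathcal C_p}\frac1p\|\hat{\boldsymbol\beta}_J-\boldsymbol\beta\|^2\ge M_C-\varepsilon .$$

*(b) Let $k\ge K(2\delta)$; the choice $k=2$ is always allowed. At sampling ratio $k\delta$, with the same $B$ and $\sigma_w$, there are $\lambda>0$ and $\sigma_L\le\sigma_C$ such that the LASSO $J=\lambda\|\cdot\|_1$ satisfies, in probability,*

$$\frac1p\|\hat{\boldsymbol\beta}_J-\boldsymbol\beta\|^2\ \to\ k\delta(\sigma_L^2-\sigma_w^2)\ \le\ kM_C .$$

The infimum in (a) is inside the probability, so it covers every way of learning a symmetric convex penalty from data. The LASSO in (b) has a single tuning parameter, for which data-driven choices are studied in [17], [18].

Each factor of two is necessary even if the other is replaced by an arbitrary constant.

**Proposition 2.** *Let $B=\pm1$, and let $k,\ell>0$ with $\min(k,\ell)<2$. There are $\delta$, $\sigma_w$ and a SLOPE sequence such that, for every $\lambda>0$, the limiting MSE of the LASSO at ratio $k\delta$ exceeds $\ell$ times that of SLOPE at ratio $\delta$.*

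### B. Variable Selection

Assume also that the noise is Gaussian and that the fraction of zero coefficients tends to $\mathbb P(B=0)\in(0,1)$. Put

$$\mathcal P_\alpha(\sigma)=\mathbb P\big(|B/\sigma+H|\ge Q^{-1}(\alpha/2)\ \big|\ B\ne0\big),$$

which is non-increasing in $\sigma$. By [1, Cor. 1], a SLOPE sequence admissible there, with limiting type-I error at most $\alpha$, has limiting power at most $\mathcal P_\alpha(\sigma_*)$. Here $\sigma_*$ solves the fixed-point equation (3) below for some $f\in\mathcal I$, so $\sigma_*\ge\sigma_C$.

The joint empirical law of the debiased LASSO and the signal converges to that of $(B+\sigma_LH,B)$ [18], [19]. Thresholding it gives type-I error $\alpha$ and power $\mathcal P_\alpha(\sigma_L)\ge\mathcal P_\alpha(\sigma_*)$. Hence one LASSO fit at ratio $2\delta$ dominates every such SLOPE sequence at ratio $\delta$, at all levels $\alpha$ at once.

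## IV. Proof of Main Results

### A. A Decomposition of the Risk

For $z\ge0$ let $\kappa(z)=\mathbb E(H-z)_+$ and $q(z)=\phi(z)/\kappa(z)$. Then $\nu(dz)=4\kappa(z)\,dz$ is a probability measure on $[0,\infty)$. Define

$$T(z)=\nu[z,\infty)=2\,\mathbb E(H-z)_+^2,\qquad X(z)=1+\frac{z}{2\kappa(z)},\qquad N(z)=\int_0^zX\,d\nu=1+z^2-T(z).$$

For $r,b\in\mathbb R$ and $s\ge0$, set

$$P_z(r)=q(z)\int_0^rv\,e^{-zv-v^2/2}\,dv,\qquad G_b(z,s)=P_z(s+b)+P_z(s-b),$$

$$G_b(z)=\inf_{s\ge0}G_b(z,s),\qquad F_b(z)=\tfrac12G_b(z,0)=q(z)\int_0^{|b|}v\,e^{-v^2/2}\cosh(zv)\,dv .$$

We have $P_z\ge0$ and $P_z(\infty)=1$. As $b$ increases from $0$ to $\infty$, $F_b(z)$ increases from $0$ to $X(z)$. For the signal $B$, put

$$F(z)=\mathbb EF_B(z),\qquad G(z)=\inf_{s\ge0}\mathbb EG_B(z,s),\qquad \underline R=\tfrac12\int G\,d\nu,$$

and define $\bar b(z)\ge0$ by $F_{\bar b(z)}(z)=F(z)$.

**Lemma 2.** *The functions $F$, $G$ and $\bar b$ are non-decreasing, and $F/X$ is non-increasing. The function $F$ is continuous, with $F(0)=1-\mathbb Ee^{-B^2/2}\in(0,1)$ and $F(\infty)=\infty$.*

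**Lemma 3.** *Let $d(u,z)=(|H|-z)_+-(H\operatorname{sign}Y-z)\mathbb 1_{|Y|>u}\ge0$. For each $f\in\mathcal I$ there is a function $u(z)\in[z,\infty]$ such that, for all values of $B$ and $H$,*

$$(f(Y)-B)^2=2\int_0^\infty d(u(z),z)\,dz .$$

*Moreover, $\mathbb E[d(z+s,z)\mid B=b]=\kappa(z)G_b(z,s)$. Consequently,*

$$R_C\ge\underline R,\qquad R(\eta_t;B)=\int_0^tF\,d\nu+T(t),\qquad R_L=\int\min(F,1)\,d\nu .$$

*Finally, $\int G_b\,d\nu\ge2m(b^2)$, where $m(\gamma)=\gamma e^{-\gamma/2}/\sqrt{1+\gamma}$.*

The next lemma says that, at each level $z$, two-point signals are extremal.

**Lemma 4.** *(a) Both $G_b(z)$ and $2F_b(z)-G_b(z)$ are non-decreasing in $b\ge0$.*

*(b) $G(z)\ge G_{\bar b(z)}(z)$.*

*(c) For $b\ge1$, $G_b(0)\ge1-(2\sqrt e-e)e^{-b^2}$.*

**Lemma 5.** *$G\ge U(F)$, where $U$ is the concave function equal to $2x(1-x)/(1+x)$ on $[0,\frac13]$ and to $\frac13$ afterwards.*

**Lemma 6.** *Let $\rho_\varepsilon(c)=\int\min(\varepsilon X,c)\,d\nu$. For $0<\varepsilon\le c\le1$ and $t=X^{-1}(c/\varepsilon)$, we have $\rho_\varepsilon(c)=\varepsilon N(t)+cT(t)$. The ratio $\rho_\varepsilon(c)/\rho_\varepsilon(1)$ is non-increasing in $\varepsilon$, and it is at least $c^{3/t^2}$ when $t>0$.*

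Two consequences will be used repeatedly. Fix $z_1\ge0$, and let $\varepsilon=F(z_1)/X(z_1)$ and $b=\bar b(z_1)$. By Lemma 2, $F\ge\varepsilon X$ on $[0,z_1]$ and $F\le\varepsilon X$ on $[z_1,\infty)$. Therefore, for $t\ge z_1$,

$$R_L\le\int_0^{z_1}F\,d\nu+\varepsilon\big(N(t)-N(z_1)\big)+T(t).\tag{2a}$$

By Lemma 4 and the monotonicity of $\bar b$, we have $G\ge G_b$ on $[z_1,\infty)$ and $G-2F\ge G_b-2F_b$ on $[0,z_1]$. Hence, for $0\le\gamma\le b^2$,

$$2\underline R\ge2m(\gamma)-2\int_0^{z_1}(F_b-F)\,d\nu.\tag{2b}$$

### B. Proof of Theorem 1

We prove both parts with $\underline R$ in place of $R_C$. Direct differentiation gives

$$m'(\gamma)=\tfrac12e^{-\gamma/2}(2-\gamma^2)(1+\gamma)^{-3/2}.$$

So on $[0,1]$ the function $m$ is increasing, and it is concave both in $\gamma$ and in $1-e^{-\gamma/2}$. We use the following values, which come from $\kappa=\phi-zQ$ and $T=2[(1+z^2)Q-z\phi]$.

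| $t$ | 0.5 | 0.75 | 1 | 1.25 | 1.5 | 1.75 |
|---|---|---|---|---|---|---|
| $T$ | .41928 | .25650 | .15068 | .08483 | .04569 | .02351 |
| $N$ | .83072 | 1.30600 | 1.84932 | 2.47767 | 3.20431 | 4.03899 |
| $X$ | 2.2639 | 3.8590 | 7.0013 | 13.355 | 26.591 | 55.100 |

| $\gamma$ | .085 | .2 | .3 | .46 | .8 |
|---|---|---|---|---|---|
| $m$ | .07821 | .16520 | .22647 | .30248 | .39970 |

*1) Proof of (a).* Write $\gamma_0=\bar b(0)^2$ and $\varepsilon_0=F(0)=1-e^{-\gamma_0/2}$.

*Case 1: $\gamma_0\ge1$.* Let $\omega=1-\varepsilon_0$. Since $T''=4Q\le2$, we have $T(t)\le1-4\phi(0)t+t^2$. Then (2a), with $z_1=0$ and $t=2\phi(0)\omega$, gives

$$R_L\le\varepsilon_0(1+t^2)+\omega T(t)\le1+t^2-4\phi(0)\omega t=1-\tfrac2\pi\omega^2 .$$

Lemmas 2 and 4 give $2\underline R\ge G(0)\ge1-(2\sqrt e-e)\omega^2$. This suffices, because $2\sqrt e-e<0.58<2/\pi$.

*Case 2: $0.2\le\gamma_0\le1$.* By (2a) and (2b) with $z_1=0$,

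$$2\underline R-R_L\ge2m(\gamma_0)-\varepsilon_0N(t)-T(t).$$

For $t=1$ the right side is concave in $\varepsilon_0$. It exceeds $0.003$ at $\gamma_0=0.2$ and $0.03$ at $\gamma_0=0.8$, so it is positive in between. For $\gamma_0\in[0.8,1]$ take $t=0.5$. Then $2m(\gamma_0)>0.79$, while $\varepsilon_0N(t)+T(t)<0.75$.

In the remaining cases $\varepsilon_0<0.0952$. Put $\gamma=2F(1)/q(1)$ and $\varepsilon_1=F(1)/X(1)$. Then $\varepsilon_1=a\gamma$, where

$$a=\frac{\phi(1)}{2\kappa(1)+1}=0.20741\ldots$$

Since $\varepsilon_1\le\varepsilon_0$, we have $\gamma<0.46$.

*Case 3: $0.085\le\gamma\le0.46$.* Let $b=\bar b(1)$. From $\cosh v\le e^{v^2/2}$ we get $\gamma\le b^2$. For $z\le1$ we have $F_b(z)\le q(z)\gamma/2$, and therefore

$$2\int_0^1F_b\,d\nu\le4\big(\tfrac12-Q(1)\big)\gamma\le1.36538\,\gamma .$$

Subtract (2a) from (2b) with $z_1=1$, and use $\int_0^1F\,d\nu\ge\varepsilon_1N(1)$. This gives

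$$2\underline R-R_L\ge2m(\gamma)-1.36538\,\gamma+a\gamma\big(2N(1)-N(t)\big)-T(t).$$

For $t=1.5$ the right side is at least $2m(\gamma)-1.263\gamma-0.0457$. This exceeds $0.003$ at $\gamma=0.085$ and $0.02$ at $\gamma=0.3$. For $t=1.25$ it is at least $2m(\gamma)-1.113\gamma-0.0849$. This exceeds $0.03$ at $\gamma=0.3$ and $0.007$ at $\gamma=0.46$. Concavity covers both intervals.

*Case 4: $\gamma\le0.085$.* Here $\varepsilon_1<\varepsilon_*:=1/X(1.75)=0.018149\ldots$ Let

$$(c_1,c_2,c_3)=\varepsilon_*\big(X(0.75),X(1),X(1.25)\big)\approx(0.07004,\ 0.12707,\ 0.24238).$$

The chords of $U$ between $0,c_1,c_2,c_3$ have slopes at least $1.738$, $1.316$ and $0.856$. Hence

$$U(x)\ge W(x):=0.422\min(x,c_1)+0.460\min(x,c_2)+0.856\min(x,c_3).$$

The function $W(x)-\min(x,1)$ is non-decreasing on $[0,c_2]$ and non-increasing afterwards.

Since $F(1)\le c_2$, there is $z_1\ge1$ with $F(z_1)=c_2$. Then $\varepsilon:=c_2/X(z_1)\le\varepsilon_*$, and for every $z$ the value $F(z)$ lies between $\varepsilon X(z)$ and $c_2$. Replacing $F$ by $\varepsilon X$ can therefore only decrease $W(F)-\min(F,1)$. By Lemma 5,

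$$2\underline R-R_L\ge0.422\rho_\varepsilon(c_1)+0.460\rho_\varepsilon(c_2)+0.856\rho_\varepsilon(c_3)-\rho_\varepsilon(1).$$

By Lemma 6 it suffices to check the sign at $\varepsilon=\varepsilon_*$. There the four values of $\rho$ are $0.04167$, $0.05271$, $0.06553$ and $0.09681$, and the right side exceeds $0.001$. This proves $R_L\le2\underline R$.

*2) Proof of (b).* Define $K(r)$ as the supremum of $R_L/\underline R$ over all $B$ with $R_L\le r$. It is non-decreasing and takes values in $[1,2]$.

Suppose $R_L$ is small, and put $\Lambda=\log(1/R_L)$ and $c=1/\Lambda$. Since $F(0)\le R_L<c$, there is $z_1$ with $F(z_1)=c$. Let $\varepsilon=c/X(z_1)$ and $I=\int\min(F,c)\,d\nu$. Comparing $F$ with $\varepsilon X$ on each side of $z_1$ gives

$$I\ge\rho_\varepsilon(c),\qquad R_L-I\le\rho_\varepsilon(1)-\rho_\varepsilon(c).$$

By Lemma 6, $I/R_L\ge c^{3/z_1^2}$. Now $X(z_1)\ge c/F(0)\ge c/R_L$ and $\log X(z)\sim z^2/2$, so $z_1^2\ge\Lambda$ when $R_L$ is small enough. Lemma 5 and the concavity of $U$ then yield

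$$\underline R\ge\frac{1-c}{1+c}\,I\ge\Big(1-\frac2\Lambda\Big)\Lambda^{-3/\Lambda}R_L .\qquad\blacksquare$$

### C. Proof of Theorem 2

Let $B$ have the empirical law of $\boldsymbol\beta$, so that $\Delta=pR_L$. Let $h_i=y_i-\beta_i$ and $L=2\sqrt{\log(ep)}$. Write $d_i$ for the function $d$ of coordinate $i$. By Lemmas 1 and 3,

$$\inf_J\|\operatorname{prox}_J(\boldsymbol y)-\boldsymbol\beta\|^2\ge2\int_0^L\inf_{u\ge z}\sum_id_i(u,z)\,dz .$$

Fix $z\le L$ and put $\xi_i=h_i\operatorname{sign}y_i$. Then $d_i$ is the sum of

$$(|h_i|-z)_+-(\xi_i-z)_+\mathbb 1_{|y_i|>u}\qquad\text{and}\qquad(z-\xi_i)_+\mathbb 1_{|y_i|>u}.$$

Both terms are nonnegative and monotone in $u$. Multiply them by $\mathbb 1_{|h_i|\le L}$. They then lie in $[0,2L]$, and the sum of their means decreases by $O(1)$.

Let $S(u)$ be either of the two resulting sums over $i$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and independence give

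$$\mathbb E\exp\Big\{\frac\varepsilon L\big((1-\varepsilon)\mathbb ES(u)-S(u)\big)\Big\}\le1 .$$

The function $\mathbb ES$ is continuous and monotone, with values in $[0,2Lp]$. Choose $O(Lp)$ points of $[0,\infty]$, including the endpoints, between which it changes by at most one. The exponential bound at these points and the monotonicity of $S$ imply

$$\mathbb E\sup_u\big((1-\varepsilon)\mathbb ES(u)-S(u)\big)\le CL\log(ep)/\varepsilon .$$

Since $\sum_i\mathbb Ed_i(u,z)\ge p\kappa(z)G(z)$ for $u\ge z$, we can now integrate over $z\le L$. The omitted part of $p\underline R$ is at most $pT(L)=O(1)$, because $G\le2$. The resulting lower bound is $(1-\varepsilon)p\underline R-C\log^2(ep)/\varepsilon$, and $p\underline R\ge\Delta/K(\Delta/p)$. $\blacksquare$

### D. Proof of Theorem 3

For vectors write $|\boldsymbol v|=\|\boldsymbol v\|/\sqrt n$. Let $\boldsymbol h\sim\mathcal N(\boldsymbol 0,\boldsymbol I_p)$ be independent of $\boldsymbol A$, and define

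$$\Psi(\boldsymbol b)=\sqrt{\sigma_w^2+|\boldsymbol b-\boldsymbol\beta|^2}-\frac{\boldsymbol h^\top(\boldsymbol b-\boldsymbol\beta)}n,\qquad\Phi(S)=\min_S\Psi,\qquad V(S)=\min_{\boldsymbol b\in S}|\boldsymbol y-\boldsymbol A\boldsymbol b| .$$

**Lemma 7.** *Fix $D,\zeta>0$ and a deterministic family of $e^{o(p)}$ nonempty compact convex subsets of $\{|\boldsymbol b-\boldsymbol\beta|\le D\}$. With probability tending to one, every $S$ in the family satisfies*

$$|\Phi(S)-\mathbb E\Phi(S)|\le\zeta,\qquad\mathbb E\Phi(S)-\zeta\le V(S)\le(\mathbb E\Phi(S)+\zeta)_+ .$$

For (a), fix $0<r_0<r_1$ with $\sigma_1^2:=\sigma_w^2+r_1^2<\sigma_C^2$. It suffices to show that, with probability tending to one, no $J\in\mathcal C_p$ has $|\hat{\boldsymbol\beta}_J-\boldsymbol\beta|\le r_0$.

*1) A descent step for $\Psi$.* The empirical law of $(\beta_i,h_i)$ converges in probability to that of $(B,H)$, in Wasserstein-2 distance. The maps $(b,h)\mapsto f(b+\sigma h)-b$ are uniformly Lipschitz over $f\in\mathcal I$ and $\sigma\le\sigma_1$. By the definition of $\sigma_C$ and compactness, there is therefore $c>0$ such that, with probability tending to one, $\|\boldsymbol h\|\le2\sqrt p$ and

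$$|f(\boldsymbol\beta+\sigma\boldsymbol h)-\boldsymbol\beta|\ge\sqrt{\sigma^2-\sigma_w^2}+c\qquad\text{for all }f\in\mathcal I,\ \sigma\in[\sigma_w,\sigma_1].$$

On this event, let $S$ be a symmetric closed convex set, and let $\boldsymbol b_0\in S$ satisfy $|\boldsymbol b_0-\boldsymbol\beta|\le r_1$. Put $\sigma^2=\sigma_w^2+|\boldsymbol b_0-\boldsymbol\beta|^2$. The bound $\sqrt x\le(\sigma^2+x)/(2\sigma)$ gives

$$\Psi(\boldsymbol b)\le\text{const}+\frac{|\boldsymbol b-\boldsymbol\beta-\sigma\boldsymbol h|^2}{2\sigma},$$

with equality at $\boldsymbol b_0$. The right side is minimized over $S$ by the projection $\boldsymbol b_1$ of $\boldsymbol\beta+\sigma\boldsymbol h$. Lemma 1 applies to this projection, so $|\boldsymbol b_1-\boldsymbol b_0|\ge c$.

By strong convexity, the quadratic decreases by at least $|\boldsymbol b_1-\boldsymbol b_0|^2/(2\sigma)$ from $\boldsymbol b_0$ to $\boldsymbol b_1$. Moving a distance $c$ along this segment produces $\boldsymbol b\in S$ with

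$$|\boldsymbol b-\boldsymbol b_0|=c,\qquad\Psi(\boldsymbol b)\le\Psi(\boldsymbol b_0)-c^2/(2\sigma_1).$$

*2) A small family of sets.* Let $\mathcal O(\boldsymbol b)$ be the convex hull of the signed permutations of $\boldsymbol b$. Let $D_0=r_0+\sup_p|\boldsymbol\beta|$, let $D=r_1+c+D_0$, and fix a small $\zeta\in(0,1)$. For $\boldsymbol b'\in\zeta\mathbb Z^p$ with $|\boldsymbol b'|\le D_0$, consider

$$S_1=\mathcal O(\boldsymbol b')\cap\{|\boldsymbol b-\boldsymbol\beta|\le r_1\},\qquad S_2=(1-\zeta)\mathcal O(\boldsymbol b')\cap\{|\boldsymbol b-\boldsymbol\beta|\le D\}.$$

Such a $\boldsymbol b'$ has $O(p^{1/3})$ distinct absolute values, since their squares sum to $O(p)$. These values and their multiplicities determine $\mathcal O(\boldsymbol b')$. So there are $\exp(O(p^{1/3}\log p))$ such sets, and Lemma 7 applies to the nonempty ones.

Below, $C$ does not depend on $\zeta$. Fix one $\boldsymbol h$ for which Step 1 and the first assertion of Lemma 7 hold. If $S_1\neq\emptyset$, apply Step 1 in $\mathcal O(\boldsymbol b')$ to a minimizer of $\Psi$ on $S_1$, and multiply the resulting point by $1-\zeta$. This gives a point of $S_2$. Since $\Psi$ is $C$-Lipschitz for $|\cdot|$, we obtain the deterministic inequality

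$$\mathbb E\Phi(S_2)\le\mathbb E\Phi(S_1)-c^2/(2\sigma_1)+C\zeta .$$

*3) Proof of (a).* Work on the event that Lemma 7 holds, $\|\boldsymbol A\|_{\rm op}\le C$ and $\boldsymbol y\ne\boldsymbol 0$. Suppose $\hat{\boldsymbol\beta}=\hat{\boldsymbol\beta}_J$ satisfies $|\hat{\boldsymbol\beta}-\boldsymbol\beta|\le r_0$. Round its coordinates toward zero to get $\boldsymbol b'\in\zeta\mathbb Z^p$.

Then $\mathcal O(\boldsymbol b')\subseteq\mathcal O(\hat{\boldsymbol\beta})$ and $|\boldsymbol b'-\hat{\boldsymbol\beta}|\le C\zeta$. For small $\zeta$ we have $\boldsymbol b'\in S_1$, so $V(S_1)\le|\boldsymbol y-\boldsymbol A\hat{\boldsymbol\beta}|+C\zeta$. Step 2 and Lemma 7 give, for small $\zeta$,

$$V(S_2)\le\big(|\boldsymbol y-\boldsymbol A\hat{\boldsymbol\beta}|-c^2/(4\sigma_1)\big)_+ .$$

Every $\boldsymbol b\in S_2$ satisfies $J(\boldsymbol b)\le J(\hat{\boldsymbol\beta})$ and $\|\boldsymbol b\|\le(1-\zeta)\|\hat{\boldsymbol\beta}\|$. If $\boldsymbol y\ne\boldsymbol A\hat{\boldsymbol\beta}$, some point of $S_2$ has a strictly smaller objective in (1). If $\boldsymbol y=\boldsymbol A\hat{\boldsymbol\beta}$, then $\hat{\boldsymbol\beta}\ne\boldsymbol 0$, and some point of $S_2$ is a minimizer of strictly smaller norm. Both are contradictions.

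*4) Proof of (b).* We use the following result ([15, Thm. 1.5]; also [1, Thm. 1]). At sampling ratio $\delta'$, the LASSO with parameter $\lambda>0$ has limiting MSE $\delta'(\sigma^2-\sigma_w^2)$, where $(\sigma,t)$ is the unique solution of

$$\sigma^2=\sigma_w^2+\frac1{\delta'}\mathbb E\big(f(B+\sigma H)-B\big)^2,\qquad f=\eta_{t\sigma},\tag{3}$$

$$\lambda=t\sigma\Big(1-\frac1{\delta'}\mathbb P(|B+\sigma H|>t\sigma)\Big).\tag{4}$$

Let $\delta'=k\delta$. Since $R_C(B/\sigma_C)<\delta$, Theorem 1 gives first $R_L(B/\sigma_C)<2\delta$ and then $R_L(B/\sigma_C)\le kR_C(B/\sigma_C)$. By continuity, some $\sigma_L\in[\sigma_w,\sigma_C]$ satisfies

$$\sigma_L^2=\sigma_w^2+\sigma_L^2R_L(B/\sigma_L)/\delta' .$$

Rescale $B$ by $\sigma_L$. By Lemmas 2 and 3, $R_L$ is attained at some $t\in(0,\infty)$, and (3) holds. It remains to check that (4) gives $\lambda>0$.

Stationarity in $t$ gives $\mathbb E[(\eta_t(Y)-B)\operatorname{sign}Y;\,|Y|>t]=0$. Stein's identity gives $\mathbb P(|Y|>t)=\mathbb E[H(\eta_t(Y)-B)]$. Therefore

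$$R_L-\mathbb P(|Y|>t)=\mathbb E\big[(\eta_t(Y)-B)(\eta_t(Y)-Y)\big]=\mathbb E\big[BY;\,|Y|\le t\big]\ge0 .$$

Since $R_L<\delta'$, we get $\lambda>0$. $\blacksquare$

## V. Concluding Remarks

For isotropic Gaussian designs, the full benefit of designing a symmetric convex penalty is a factor of two in sample size and in error, and it vanishes for very sparse problems. A larger gain requires a method outside (1) with $J\in\mathcal C_p$. Two questions remain.

1. The best constant in Proposition 1 is unknown.
2. Our results do not cover correlated designs, for which the LASSO can be far from minimax [20]. It would be useful to know how its gap to the best convex penalty grows with the condition number.

## Appendix

### A. Proof of Lemma 1

Let $\boldsymbol b=\operatorname{prox}_J(\boldsymbol y)$ and $\boldsymbol g=\boldsymbol y-\boldsymbol b\in\partial J(\boldsymbol b)$. For each signed permutation $\Pi$, symmetry gives $\boldsymbol g^\top(\Pi\boldsymbol b-\boldsymbol b)\le0$. Sign changes and signed transpositions then give $g_ib_i\ge0$ and $(g_i\pm g_j)(b_i\pm b_j)\ge0$.

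So on the points $0,\pm y_1,\dots,\pm y_p$, both $b$ and $y-b$ are odd non-decreasing functions of $y$. Interpolate linearly and extend by constants. $\blacksquare$

### B. Proof of Lemma 2

We have $1/q(z)=\int_0^\infty ve^{-zv-v^2/2}dv$, so $q$ increases to infinity. For $r\ge0$, $P_z(r)$ is the distribution function of a density proportional to $ve^{-zv-v^2/2}$. This family is stochastically decreasing in $z$. For $r<0$,

$$P_z(r)=q(z)\int_0^{|r|}ve^{zv-v^2/2}dv .$$

In both cases $P_z(r)$ is non-decreasing in $z$, and hence so are $F$ and $G$. Continuity of $F$ follows from dominated convergence. The value of $F(0)$ is immediate, and $F\ge qF(0)\to\infty$.

For $z<z'$, write $F_b(z')=\Gamma(F_b(z))$. The slope of $\Gamma$ is proportional to $\cosh(z'b)/\cosh(zb)$, which increases with $b\ge0$. So $\Gamma$ is convex, with $\Gamma(0)=0$ and $\Gamma(X(z))=X(z')$. Jensen's inequality gives $\bar b(z')\ge\bar b(z)$. The chord bound gives $F(z')\le F(z)X(z')/X(z)$. $\blacksquare$

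### C. Proof of Lemma 3

Let $\psi(y)=y-f(y)$, so that $\psi\in\mathcal I$. Put $u(z)=\sup\{y\ge0:\psi(y)\le z\}$ and $\xi=H\operatorname{sign}Y$. Then $\psi(|Y|)>z$ exactly when $|Y|>u(z)$, and

$$(f(Y)-B)^2=H^2-2\int_0^{\psi(|Y|)}(\xi-z)\,dz,\qquad H^2=2\int_0^\infty(|H|-z)_+\,dz .$$

This is the first identity. The second follows from

$$\mathbb E[H-z;\,H>z+r]=\kappa(z)\big(1-P_z(r)\big),$$

applied with $r=s-b$ and $r=s+b$. Taking expectations gives $R_C\ge\underline R$.

For $\eta_t$ we have $u(z)=z$ when $z<t$ and $u(z)=\infty$ otherwise. This gives the formula for $R(\eta_t;B)$. Since $F$ is non-decreasing, the optimal $t$ solves $F(t)=1$, which gives the formula for $R_L$.

Finally, conditioning on $Y$ shows that $\mathbb Ed(u,z)\ge2\kappa(z)-\mathbb E(|\mathbb E[H|Y]|-z)_+$. Integrating over $z$,

$$\underline R\ge1-\mathbb E\big(\mathbb E[H|Y]\big)^2=\mathbb E\operatorname{Var}(B|Y).$$

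For $B=\pm b$ with equal probabilities, the right side equals $b^2e^{-b^2/2}\,\mathbb E\operatorname{sech}(bH)$. This is at least $m(b^2)$, because $\operatorname{sech}x\ge e^{-x^2/2}$. $\blacksquare$

### D. Proof of Lemma 4

Let $b>0$, $u=z+s$ and $E(s)=e^{-zs-s^2/2}$. Differentiation gives

$$\partial_sG_b(z,s)=2q(z)E(s)e^{-b^2/2}\big[s\cosh(ub)-b\sinh(ub)\big],$$

$$\frac{\partial_bG_b(z,s)}{\partial_bF_b(z)}=2E(s)\,\frac{\cosh(ub)}{\cosh(zb)}\Big[1-\frac{s\tanh(ub)}b\Big].\tag{5}$$

(a) The first derivative is nonpositive at $s=0$ and positive for $s\ge b$. So every minimizing $s$ lies in $[0,b]$ and satisfies $s=b\tanh(ub)$. At such a point, (5) equals

$$\frac{2E(s)}{\cosh(ub)\cosh(zb)}\in(0,2].$$

The function $b\mapsto G_b(z)$ is locally Lipschitz. Wherever it is differentiable, its derivative is $\partial_bG_b(z,s)$ at a minimizing $s$. This proves (a).

(b) Fix $s$. In (5), the ratio of hyperbolic cosines is positive and non-decreasing in $b$, and the bracket is non-decreasing and eventually positive. So, as a function of $x=F_b(z)$, the quantity $G_b(z,s)$ may first decrease and is afterwards increasing and convex. Its infimum over $x'\ge x$ is thus a convex minorant. Jensen's inequality and (a) give

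$$\mathbb EG_B(z,s)\ge\inf_{b\ge\bar b(z)}G_b(z,s)\ge G_{\bar b(z)}(z).$$

(c) We have $P_0(r)=1-e^{-r^2/2}$. Let $g(b)=1-G_b(0)$. At a minimizing $s$,

$$g(b)=e^{-(s-b)^2/2}+e^{-(s+b)^2/2}-1\le e^{-(s+b)^2/2}.$$

Stationarity in $s$ gives, for almost every $b$,

$$g'(b)=-2(s+b)e^{-(s+b)^2/2}\le-2b\,g(b).$$

Hence $e^{b^2}g(b)$ is non-increasing. At $b=1$ the equation $s=\tanh s$ forces $s=0$, so $e\,g(1)=2\sqrt e-e$. $\blacksquare$

### E. Proof of Lemma 5

Let $s_1>0$ solve $s_1(z+s_1)=1$, and put $j(s)=E(s)\big(1-s(z+s)\big)$. For $s\le s_1$, the inequality $\tanh(ub)\le ub$ shows that (5) is at least $2j(s)\ge0$. Integrating in $b$,

$$G_b(z,s)\ge2P_z(s)+2j(s)F_b(z)\qquad(s\le s_1).$$

For $s>s_1$ and $b\ge0$, let $b'=(b-s+s_1)_+$. Since $P_z$ increases on $[0,\infty)$, a termwise comparison gives $G_b(z,s)\ge G_{b'}(z,s_1)\ge2P_z(s_1)$. Also $j(s_1)=0$. With $x=\min(F(z),\frac13)$, it follows that

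$$G(z)\ge2\min_{s\le s_1}\big[P_z(s)+xj(s)\big].$$

Differentiating in $s$ shows that

$$P_z(s)+xj(s)=x-\int_0^sE(v)\Big[2zx-v\big(q(z)-3x+x(z+v)^2\big)\Big]dv .$$

The Mills ratio bound $Q\ge z\phi/(1+z^2)$ gives $q\ge1+z^2$. So the coefficient of $v$ is at least $(1+x)z^2$. The integral is then at most

$$\int_0^\infty\big[2zx-v(1+x)z^2\big]_+dv\le\frac{2x^2}{1+x}.$$

Thus $G\ge2x-4x^2/(1+x)=U(F)$. $\blacksquare$

### F. Proof of Lemma 6

The formula for $\rho_\varepsilon(c)$ follows by splitting the integral at $t$. Since $\partial_c\rho_\varepsilon(c)=T(t)$,

$$\frac{\rho_\varepsilon(c)}{\rho_\varepsilon(1)}=\exp\Big(-\int_c^1\theta\big(X^{-1}(c'/\varepsilon)\big)\frac{dc'}{c'}\Big),\qquad\theta=\frac{TX}{TX+N}.$$

It suffices to show that $\theta$ is non-increasing and that $\theta(t)\le3/t^2$. Write

$$\frac{TX}N=\frac T{4\kappa}\cdot\frac{N'}N .$$

The first factor equals $\int_0^\infty\kappa(t+v)/\kappa(t)\,dv$, which is non-increasing because $\kappa$ is log-concave. For the second, $N$ is convex with $N(0)=0$, and $tN''=N'-4\phi\le N'$. So $NN''\le tN'N''\le N'^2$, and $N'/N$ is non-increasing.

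Finally, $\kappa(t+v)\le e^{-tv}\kappa(t)$ gives $T\le4\kappa/t$, and hence $TX\le3$. Together with $N\ge t^2$, this gives $\theta\le3/t^2$. $\blacksquare$

### G. Proof of Lemma 7

Write $V(S)=\min_{\boldsymbol b\in S}\max_{\|\boldsymbol u\|\le1}\boldsymbol u^\top(\boldsymbol y-\boldsymbol A\boldsymbol b)/\sqrt n$. With an independent $\boldsymbol g\sim\mathcal N(\boldsymbol 0,\boldsymbol I_n)$, the auxiliary problem is

$$V'(S)=\min_{\boldsymbol b\in S}\Big(\big|\boldsymbol w+|\boldsymbol b-\boldsymbol\beta|\,\boldsymbol g\big|-\boldsymbol h^\top(\boldsymbol b-\boldsymbol\beta)/n\Big)_+ .$$

For compact convex $S$, the CGMT [14, Thm. 3] gives $\mathbb P(V<t)\le2\mathbb P(V'\le t)$ and $\mathbb P(V>t)\le2\mathbb P(V'\ge t)$ for every $t$. Taking limits from the right, we also have $\mathbb P(V>t)\le2\mathbb P(V'>t)$, including at $t=0$.

Except with exponentially small probability, $|\boldsymbol w+r\boldsymbol g|$ is within $\zeta/3$ of $\sqrt{\sigma_w^2+r^2}$ for all $r\in[0,D]$. The variable $\Phi(S)$ is $D/\sqrt n$-Lipschitz in $\boldsymbol h$. So it is within $\zeta/3$ of its mean, except with probability $2e^{-\zeta^2n/(18D^2)}$. Apply the CGMT at $t=\mathbb E\Phi(S)-\zeta$ and $t=(\mathbb E\Phi(S)+\zeta)_+$, and take a union bound over the family. $\blacksquare$

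### H. Proof of Proposition 1

Choose a constant $c$ with $R(f;c)\le R(f;B)=:R$. Replacing $B$ by $B-c$ and $f$ by $f(c+\cdot)-c$, we may assume $c=0$. Define $\tilde f\in\mathcal I$ by

$$\tilde f(y)=\min\{y,\max(f(y),-f(-y))\}\qquad(y\ge0).$$

Then $\mathbb E\tilde f(H)^2\le2R$, and monotonicity gives $f(0)^2\le2R$. We claim that

$$|\tilde f(Y)-B|\le|f(Y)-B|+|f(0)|+|\tilde f(H)| .$$

By reflection, assume $Y\ge0$. Then $\tilde f(Y)\ge f(Y)-|f(0)|$, which bounds $B-\tilde f(Y)$. If $B\ge0$, then $\tilde f(Y)-B\le\tilde f(H)$. If $B<0$, then $\tilde f(Y)\le\tilde f(H)$ and $-B\le f(Y)-B-f(0)$. This proves the claim.

Hence $R_C(B)\le(1+2\sqrt2)^2R<15R$, and Theorem 1 finishes the proof. (If $B=c$ almost surely, then $R_L(B-c)=0$.) $\blacksquare$

### I. Proof of Proposition 2

Let $\delta>1/2$ and let $f$ clip to $[-1,1]$. Then $\mathbb E(f(B+\sigma H)-B)^2\le\sigma^2/2$ and $\mathbb Ef'(B+\sigma H)<1/2<\delta$. So the first equation in (3), with this $f$ and ratio $\delta$, has a solution $\sigma$.

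By [1, Prop. 3 and Thm. 1], SLOPE realizes this solution when its weights have limiting law $(1-\mathbb Ef'/\delta)(|B+\sigma H|-1)_+$. Its limiting MSE is at most $\sigma_w^2\delta/(2\delta-1)$.

For the LASSO at ratio $\delta'=k\delta$ and any $\lambda>0$, equation (3) and Lemma 3 give

$$\text{MSE}\ge\sigma^2\big(1-e^{-1/(2\sigma^2)}\big),\qquad1-e^{-1/(2\sigma^2)}<\delta',\qquad\sigma\ge\sigma_w .$$

The first lower bound increases with $\sigma$.

If $k<2$, choose $\delta>1/2$ with $k\delta<1$. Then $\sigma$, and hence the MSE of the LASSO, stays bounded away from zero as $\sigma_w\to0$, while the MSE of SLOPE vanishes.

If $\ell<2$, choose $\delta$ with $2-1/\delta>\ell$. As $\sigma_w\to0$, the ratio of the two MSEs is at least $2-1/\delta-o(1)$. $\blacksquare$
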